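\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand\Heading[1]{\smallskip\noindent\textbf{#1 :}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathcal{C}}
\newcommand\CSep{\mathcal{C}_{\mathrm{sep}}}
\newcommand\Ck{\mathcal{C}_{\geq k}}
\newcommand\W{\mathcal{W}}
\newcommand\LL{\mathcal{L}}
\newcommand\bS{\mathbf{S}}
\newcommand\Sym{\mathfrak{S}}
\newcommand\Sph{\mathbb{S}}
\newcommand\Mod{\operatorname{Mod}}

\title[Separating curves of prescribed genera]{The connectivity of complexes of separating curves of prescribed genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

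\begin{document}

\begin{abstract}
Putman proved that the complex of separating curves on a closed surface of genus $g\geq 4$ is simply connected. We decide simple connectivity for every full subcomplex of the curve complex that is invariant under the mapping class group. We then determine, for all $k\geq 2$, the homotopy type of the complex of separating curves of genus at least $k$. It is a wedge of spheres and of truncations of the spaces that occur in the symmetric power filtration of the sphere spectrum. In particular we obtain its exact connectivity, which depends on whether $\lfloor g/k\rfloor$ is a prime power.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\geq2$, and let $\Mod(\Sigma_g)$ be its mapping class group. Subgroups of $\Mod(\Sigma_g)$ such as the Torelli group are often studied through subcomplexes of the curve complex $\C(\Sigma_g)$ made of separating curves, and one then needs to know how connected these subcomplexes are.

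For the complex $\CSep(\Sigma_g)$ of all separating curves, Farb and Ivanov \cite{FI} proved connectedness for $g\geq3$, and Putman \cite{Put} proved simple connectivity for $g\geq4$. Hatcher and Vogtmann showed that it is $\lfloor\frac{g-3}{2}\rfloor$-connected (see \cite{HV,Put}), and Looijenga \cite{Loo} that it is $(g-3)$-connected. This complex is the largest member of the following family.

\begin{definition}
The \emph{genus} of a separating curve is the smaller of the genera of its two sides. For a nonempty set $A\subset\{1,\ldots,\lfloor g/2\rfloor\}$, let $\C_A(\Sigma_g)$ be the full subcomplex of $\CSep(\Sigma_g)$ on the curves whose genus lies in $A$. When $A=\{k,\ldots,\lfloor g/2\rfloor\}$, we write $\Ck(\Sigma_g)$.
\end{definition}

\noindent
The complexes $\Ck(\Sigma_g)$ are central to the work of Brendle and Margalit \cite{BM} on normal subgroups, which uses their connectedness. For $\C_{\{k\}}(\Sigma_g)$, Putman \cite{PutPartial} proved $\frac{g-2k-1}{k+1}$-connectivity. Our first theorem extends the simple connectivity theorem of \cite{Put} to the whole family, with the exact range in each case.

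\begin{theorem}\label{theorem:simply}
Let $k=\min A$. The complex $\C_A(\Sigma_g)$ is connected if and only if $g\geq2k+1$. It is simply connected if and only if
\[
g\geq3k+2\quad\text{when } A=\{k\},\qquad\qquad g\geq 3k\quad\text{when }A\neq\{k\}.
\]
\end{theorem}

\noindent
The other $\Mod(\Sigma_g)$-invariant full subcomplexes of $\C(\Sigma_g)$ contain the nonseparating curves and are easily dealt with (Remark \ref{remark:nonsep}).

For $\Ck(\Sigma_g)$ we find the entire homotopy type. It involves the following spaces.

\begin{definition}
For $t\geq2$, let $E_t$ be the unit sphere in the sum of countably many copies of the $(t-1)$-dimensional standard real representation of the symmetric group $\Sym_t$. Let $B_t=E_t/\Sym_t$, with a countable CW structure. Set $B_t[a,b]=B_t^{(b)}/B_t^{(a-1)}$. Finally, let $\Sph_d$ be a wedge of countably infinitely many $d$-spheres.
\end{definition}

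\begin{theorem}\label{theorem:type}
Let $k\geq2$ and $g\geq2k+2$. Set $T=\lfloor g/k\rfloor$ and $d_t=g-4-t(k-2)$. Then
\[
\Ck(\Sigma_g)\;\simeq\;B_T^{(d_T)}\;\vee\;\bigvee_{t=2}^{T-1}B_t[d_{t+1},d_t]\;\vee\;\bigvee_{t=2}^{T}\Sph_{d_t}.
\]
\end{theorem}

\noindent
In the two omitted cases $g=2k$ and $g=2k+1$, the complex is a discrete set and a connected graph, respectively.

The spaces $B_t$ are well understood. We have $B_2=\mathbb{RP}^\infty$. For $t\geq3$ the space $B_t$ is simply connected by \cite{Arm}, since transpositions have fixed points in $E_t$. The suspension of $B_t$ is stably the quotient $\mathrm{Sp}^t/\mathrm{Sp}^{t-1}$ of symmetric powers of the sphere spectrum \cite{Lesh}, whose cohomology was computed by Nakaoka \cite{Nak} (see also \cite{AD}). His computation gives the following.
\begin{itemize}
\item If $t$ is not a prime power, then $B_t$ is contractible.
\item If $t$ is a power of the prime $p$, then the reduced homology of $B_t$ is $p$-torsion, and its first nonzero group is $H_{2t-3}(B_t)\cong\Z/p$.
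\end{itemize}
Theorem \ref{theorem:type} provides a $d_T$-connected map $\Ck(\Sigma_g)\to B_T$ and shows that $H_{d_T}(\Ck(\Sigma_g))$ has infinite rank. Together with Theorem \ref{theorem:simply} for $g\leq2k+1$, this yields the exact connectivity.

\begin{corollary}\label{corollary:exact}
Let $k\geq2$, and write $g=Tk+r$ with $T\geq2$ and $0\leq r<k$.
\begin{enumerate}
\item If $T$ is a power of a prime $p$ and $r\geq2$, then $\Ck(\Sigma_g)$ is $(2T-4)$-connected and $\pi_{2T-3}(\Ck(\Sigma_g))\cong\Z/p$.
\item Otherwise, $\Ck(\Sigma_g)$ is $(2T-5+r)$-connected but not $(2T-4+r)$-connected.
\end{enumerate}
\end{corollary}

\begin{remark}
Thus $\C_{\geq2}(\Sigma_g)$ is a wedge of $(g-4)$-spheres, while $\Ck(\Sigma_g)\simeq\mathbb{RP}^{g-2k}\vee\Sph_{g-2k}$ for $2k+2\leq g<3k$. Every prime occurs as torsion in the homology of some $\Ck(\Sigma_g)$. Moreover, connectivity is not monotone in the genus: for $k=10$ and $g=59,60,69,70$ it is $6,7,16,9$.
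\end{remark}

\begin{remark}
For $k=1$ our method recovers Looijenga's theorem (Remark \ref{remark:looijenga}), which we do not use. For general $A$ we do not determine the connectivity beyond degree $1$. The spacing $k-2$ between the $d_t$ is familiar from the $k$-equal arrangements of Bj\"orner and Welker \cite{BW}.
\end{remark}

The idea behind Theorem \ref{theorem:type} is to place $t$ labelled points on the dual tree of a multicurve so that every leaf is covered. In Section 2 we show that the resulting complexes are highly connected. In Section 4 we deduce that they approximate $E_t$ equivariantly.

\begin{notation}
Curves and subsurfaces are taken up to isotopy, and posets are identified with their order complexes. Every space is $m$-connected for $m\leq-2$, and $(-1)$-connected means nonempty. A map is \emph{$m$-connected} if it is bijective on $\pi_i$ for $i<m$ and surjective on $\pi_m$. We use two standard facts without comment. The join of an $a$-connected and a $b$-connected complex is $(a+b+2)$-connected. If $X$ is obtained from $X'$ by adding pairwise nonadjacent vertices with $(m-1)$-connected links, then $X'\to X$ is $m$-connected.
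\end{notation}

\section{Connectivity}

We will use the following form of Quillen's fiber theorem.

\begin{lemma}\label{lemma:relation}
Let $X$ and $Y$ be posets of finite height, and let $D\subset X\times Y$ be downward closed, with slices $D_x\subset Y$ and $D^y\subset X$. Assume that for each $x\in X$ there is an $a$ such that $X_{<x}$ is $a$-connected and $D_x$ is $(m-a-2)$-connected. Assume the same of $Y_{<y}$ and $D^y$ for each $y\in Y$. Then $X$ is $m$-connected if and only if $Y$ is.
\end{lemma}
\begin{proof}
The preimage of $X_{\geq x}$ in $D$ deformation retracts to $\{x\}\times D_x$. Hence $D\to X$ is $(m+1)$-connected by the fiber theorem (\cite[\S9]{Qui}, \cite[\S2]{vdKL}). The same holds for $D\to Y$.
\end{proof}

\begin{definition}
Let $R$ be a compact connected oriented surface of genus $h$. At most one boundary component is designated \emph{inner}, and the other $b$ are \emph{outer}. Let $Q(R)$ be the poset of subsurfaces of positive genus that are cut off by one separating curve (possibly boundary parallel), contain the inner component if there is one, and contain no outer component. Let $Q^-(R)\subset Q(R)$ consist of those of genus less than $h$.
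\end{definition}

\noindent
Results close to the next one occur in work on the complex of homologous curves \cite{Min,OnMin}. We give a direct proof.

\begin{proposition}\label{proposition:Q}
The poset $Q^-(R)$ is $(h-3)$-connected. If $b\geq1$, then $Q(R)$ is $(h-2)$-connected.
\end{proposition}
\begin{proof}
We need two theorems of Harer \cite{Har}. The complex $N(R)$ of curve systems with connected complement is $(h-2)$-connected (see \cite[Proposition 4.8]{HV}). Given two points on different boundary components, the complex $N'(R)$ of systems of arcs joining them with connected complement is $(2h-1)$-connected (see \cite[Theorem 4.8]{Wahl}). Write $R_\sigma$ for $R$ cut along a system $\sigma$, with the new boundary declared outer. Note that $Q(R)_{<U}=Q^-(U)$. We induct on $h$, the case $h=0$ being vacuous.

For the first assertion, apply Lemma \ref{lemma:relation} with $m=h-3$ to $Q^-(R)$, the poset of simplices of $N(R)$, and the relation $\sigma\subset R\setminus U$. If $U$ has genus $u<h$, then $Q^-(U)$ is $(u-3)$-connected and the slice $N(R\setminus U)$ is $(h-u-2)$-connected. If $\sigma$ is a $p$-simplex, then $\partial\sigma$ is $(p-2)$-connected. The slice $Q(R_\sigma)$ is $(h-p-3)$-connected, as $R_\sigma$ has genus $h-p-1$. The assertion follows.

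For the second assertion we induct on $b$. If $b=1$, then $Q(R)$ has a maximum. If $b\geq2$, choose points on two outer components, and apply the lemma in the same way to $Q(R)$ and $N'(R)$ with $m=h-2$. Here $Q^-(U)$ is $(u-3)$-connected for all $u\leq h$, and $N'(R\setminus U)$ is at least $(h-u-1)$-connected. For a $p$-simplex $\sigma$, the surface $R_\sigma$ has genus at least $h-p$, since the first cut does not change the genus. It has smaller genus or fewer outer components than $R$, so $Q(R_\sigma)$ is $(h-p-2)$-connected by induction. The lemma applies.
\end{proof}

We now introduce labels. The induction will also require marked points of two kinds.

\begin{definition}
A \emph{decorated surface} $\bS$ consists of a closed connected oriented surface $S$ of genus $h$, a finite set $M\subset S$ of marked points, each \emph{active} or \emph{passive}, and an abstract finite set $J$ of \emph{labels}. Write $n$ for the number of active points and $j=|J|$. We always assume that $n+j\geq2$.

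A \emph{piece} is a subsurface $U$ with one boundary curve, up to isotopy relative to $M$, such that neither $U$ nor its complement $\bar U$ is an unmarked disc. A \emph{side} is a pair $s=(U,I)$ with $U$ a piece and $I\subset J$. Sides are ordered by inclusion in both coordinates, and $\bar s=(\bar U,J\setminus I)$. A \emph{wall} is a pair $\{s,\bar s\}$. Let $\W(\bS)$ be the flag complex on the walls in which two walls are adjacent when a side of one is less than a side of the other.

A side is \emph{admissible} if it contains an active point or a label and is not a once-marked disc without labels. Let $Z(\bS)\subset\W(\bS)$ be the full subcomplex on the walls with two admissible sides.
\end{definition}

We name a wall by either of its sides. The link of $s=(U,I)$ is the join of its \emph{inner} part, spanned by the walls with a side less than $s$, and its \emph{outer} part, spanned by those with a side less than $\bar s$. Let $\bS/s$ be obtained by collapsing $U$ to an active point and deleting the labels in $I$. The outer link of a vertex $s$ of $Z(\bS)$ is then exactly $Z(\bS/s)$.

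A point of $\W(\bS)$ determines a weighted multicurve $\xi$. Let $\Gamma_\xi$ be its dual tree, with the weights as edge lengths. The walls over one curve of weight $w$ form a weighted chain of subsets of $J$. By the standard triangulation of the cube, this amounts to a point of $[0,w]^J$, that is, to a position on the corresponding edge for each label. Adjacency of the walls over different curves says precisely that the positions of each label are the nearest-point projections of a single point of $\Gamma_\xi$. Therefore
\begin{equation}\label{equation:tree}
\W(\bS)=\{(\xi,x)\;:\;x\in\Gamma_\xi^{\,J}\}.
\end{equation}

Let $e$ be a label or a marked point such that the result $\bS-e$ of forgetting $e$ still has $n+j\geq2$. Let $Z^e\subset Z(\bS)$ be the full subcomplex on the walls that become vertices of $Z(\bS-e)$. Note that any wall of $\bS$ with this property has admissible sides.

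\begin{lemma}\label{lemma:forget}
The forgetful map $Z^e\to Z(\bS-e)$ is a homotopy equivalence.
\end{lemma}
\begin{proof}
The map is simplicial, so it suffices to show that preimages of points are contractible. If $e$ is a label, then the preimage of $(\xi,x)$ is $\Gamma_\xi$ by \eqref{equation:tree}.

If $e$ is a marked point, then forgetting it does not change the metric tree, so we may ignore the labels. When $\xi$ has no peripheral curves, a theorem of Kent, Leininger and Schleimer \cite{KLS} identifies the preimage with the Bass--Serre tree of $\xi$. A peripheral curve around a point $q$ lifts either to the peripheral curve around $q$ or to the boundary of a disc containing $e$ and $q$. Each such disc attaches a terminal edge to the tree of the nonperipheral part of $\xi$ (a point if that part is empty). The preimage is thus always a tree.
\end{proof}

\begin{proposition}\label{proposition:Z}
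The complex $Z(\bS)$ is $c(\bS)$-connected, where $c(\bS)=h+|M|-5$ if $n\geq1$ and $c(\bS)=h-3$ if $n=0$.
\end{proposition}
\begin{proof}
We induct lexicographically on $(h,|M|+j)$, and may assume that $c=c(\bS)\geq-1$. If there are no passive points and $n+j=2$, then $Z(\bS)$ is the order complex of $Q^-(R)$ for a surface $R$ of genus $h$, and $c\leq h-3$. Proposition \ref{proposition:Q} applies. Three cases remain.

\Heading{There is a passive point $p$}
The vertices outside $Z^p$ are of two kinds: the $(D,\emptyset)$, where $D$ is a disc whose marked points are $p$ and one active point, and the $(D_p,I)$, where $D_p$ is the disc around $p$ and $I\neq\emptyset$.

A vertex $(D,\emptyset)$ has no inner link, and its outer link lies in $Z^p$ and maps isomorphically to $Z(\bS-p)$. If $n\geq1$, such vertices exist because $h+|M|\geq4$. By Lemma \ref{lemma:forget}, adding one of them to $Z^p$ gives a contractible complex. The others have $(c-1)$-connected links, so adding them all gives a $c$-connected complex. If $n=0$, there are none, and $Z^p$ is already $c$-connected.

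Now add the vertices $s=(D_p,I)$ in order of decreasing $|I|$. When $s$ is added its link is $Z(\bS/s)$. This is $(h+|M|-5)$-connected, hence $(c-1)$-connected, as required.

\Heading{There is no passive point, there is a label $y$, and $n+j\geq3$}
Here $Z^y$ is $c$-connected. The other vertices are the $(U,\{y\})$ with $U$ a once-marked disc or an unmarked piece. In the first case the link lies in $Z^y$ and is isomorphic to the $c$-connected complex $Z(\bS-y)$.

Add the remaining vertices in order of increasing genus $u$ of $U$. When $(U,\{y\})$ is added, its link is the join of its whole inner link $Q^-(U)$ with the part of its outer link lying in $Z^y$. The latter is $Z(\bS')$, where $\bS'$ is obtained from $\bS-y$ by collapsing $U$ to a \emph{passive} point. Since $c(\bS')\geq c-u$, the join has connectivity at least $(u-3)+(c-u)+2=c-1$.

\Heading{There are no passive points or labels, and $n\geq3$}
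Choose $p\in M$. The vertices outside $Z^p$ are the twice-marked discs containing $p$ and the pieces $U$ of genus $u\geq1$ with $U\cap M=\{p\}$. Exactly as in the first case, adding the discs to $Z^p$ gives a $c$-connected complex.

Add the $U$ in order of increasing $u$. The link of $U$ is then $Q^-(U\setminus D_p)*Z(\bS')$, where $\partial D_p$ is inner and $\bS'$ is obtained by collapsing $U$ to a passive point. As $c(\bS')=c-u$, this link is $(c-1)$-connected.
\end{proof}

Next we discard the sides of small genus. Fix $k\geq2$. The \emph{type} of a side $(U,I)$ with $U$ unmarked is $(\operatorname{genus}U,I)$. Types are ordered coordinatewise.

\begin{proposition}\label{proposition:heavy}
Assume that $\bS$ has no passive points. Let $\LL$ be a downward closed subset of $\{(u,I):1\leq u<k,\ \emptyset\neq I\subset J\}$, and let $Z_\LL(\bS)\subset Z(\bS)$ be the full subcomplex on the walls having no side with type in $\LL$. Then $Z_\LL(\bS)$ is $m$-connected, where $m=h+n-5-j(k-2)$.
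\end{proposition}
\begin{proof}
We induct on $(h,|\LL|)$. The case $\LL=\emptyset$ follows from Proposition \ref{proposition:Z}. Otherwise, let $(u,I)$ be maximal in $\LL$ and set $\LL'=\LL\setminus\{(u,I)\}$. We obtain $Z_\LL(\bS)$ from the $m$-connected complex $Z_{\LL'}(\bS)$ by deleting the vertices with a side $s$ of type $(u,I)$.

Consider the link of such an $s$ in $Z_{\LL'}(\bS)$. Its inner part is empty, because admissible sides less than $s$ have type in $\LL'$. An outer wall has one side greater than $s$, which has no type in $\LL$ by maximality, and one side with labels in $J\setminus I$. So the link lies in $Z_\LL(\bS)$ and equals $Z_{\LL''}(\bS/s)$, where $\LL''$ consists of the types in $\LL$ with labels in $J\setminus I$. By induction, its connectivity is at least
\[
(h-u)+(n+1)-5-(j-|I|)(k-2)\;=\;m+|I|(k-2)-(u-1)\;\geq\;m.
\]
Hence $Z_\LL(\bS)\to Z_{\LL'}(\bS)$ is $(m+1)$-connected, and $Z_\LL(\bS)$ is $m$-connected.
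\end{proof}

\section{Simple connectivity}

\begin{proof}[Proof of Theorem \ref{theorem:simply}]
Write $\C_A=\C_A(\Sigma_g)$. For $g=2k$ this is an infinite discrete set, so assume that $g>2k$.

Let $P=Q^-(\Sigma_g)$ be the poset of pieces, graded by genus. Its open intervals, including $P_{<U}$ and $P_{>U}$, have the form $Q^-(R)$. So $P$ is homotopy Cohen--Macaulay by Proposition \ref{proposition:Q}. By the rank selection theorem \cite[\S11]{Bj}, the subposet $P_B$ of pieces with genus in $B\subset\{1,\ldots,g-1\}$ is $(|B|-2)$-connected, and the same holds in each interval.

Let $F\subset\C_A$ consist of the simplices whose dual tree is a path. It contains the $1$-skeleton. With $B=A\cup(g-A)$, the map $U\mapsto\partial U$ is a double covering $P_B\to F$. Since $|B|\geq2$, this cover is connected, and hence so is $\C_A$.

If $g<3k$, then no dual tree has three leaves. Thus $\C_A=F$ has a connected double cover and is not simply connected.

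If $g\geq3k$, then three disjoint genus $k$ pieces $U_1,U_2,U_3$ give a triangle of $\C_A$. Its boundary lifts to the path $U_1-\bar U_2-U_3-\bar U_1$, which is not closed. It follows that $\pi_1(P_B)\to\pi_1(\C_A)$ is onto. If $A\neq\{k\}$, then $|B|\geq3$, so $\C_A$ is simply connected.

From now on $A=\{k\}$. We regard vertices as genus $k$ pieces, adjacent when disjoint.

\Heading{$\boldsymbol{g\geq3k+2}$}
This case also follows from \cite{PutPartial}. The simply connected complex $P_{\{k,k+1,g-k\}}$ is obtained from $P_B$ by coning off the links of the genus $k+1$ pieces $V$. It therefore suffices to show that loops in these links die in $\C_A$. The link of $V$ maps into $L(V)*L(\bar V)$, where $L(\cdot)\subset\C_A$ is spanned by the genus $k$ pieces inside the given one.

The pieces of genus $k$ and $k+1$ in $\bar V$ form a connected poset. As $\bar V$ has genus at least $2k+1$, two genus $k$ pieces inside a common genus $k+1$ piece have a common neighbor in $L(\bar V)$. So $L(\bar V)$ is connected, and the join is simply connected.

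\smallskip
For the last two cases we need a construction. For a subsurface $U$ with connected boundary, let $\omega_U\in\bigwedge^2H_1(\Sigma_g;\Z)$ be the sum $\sum a_i\wedge b_i$ over a symplectic basis of $H_1(U)$. Inside a piece of genus $k+1$, take disjoint subsurfaces $X$ and $Y$ with connected boundary, of genera $k-1$ and $2$. Choose a symplectic basis $a_1,b_1,a_2,b_2$ of $H_1(Y)$ and a chain of curves $c_1,c_2,c_3$ in $Y$ representing $b_1$, $a_1$ and $b_1+a_2$. Join $X$ to $c_2$ by an arc $\tau$ missing $c_1$ and $c_3$. Let $U$ and $U'$ be regular neighborhoods of $X\cup\tau\cup c_2\cup c_1$ and $X\cup\tau\cup c_2\cup c_3$. We call these genus $k$ pieces \emph{twins}. They satisfy
\[
\omega_U=\omega_X+a_1\wedge b_1,\qquad\omega_{U'}=\omega_U+a_1\wedge a_2.
\]

\Heading{$\boldsymbol{g=3k}$}
Take twins $U,U'$. The complement of their union has genus $2k-1$ and two boundary components, so it contains distinct genus $k$ pieces $V,V'$. Adjacent vertices of the link of $V$ have orthogonally complementary homology in $H_1(\bar V)$. Since $H_1(U')$ is neither $H_1(U)$ nor its orthogonal complement, $U$ and $U'$ lie in different components of this link. By Mayer--Vietoris, the loop $U-V-U'-V'-U$ is nonzero in $H_1(\C_A)$.

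\Heading{$\boldsymbol{g=3k+1}$}
We construct a nontrivial $1$-cocycle. In two disjoint genus $k+1$ pieces, take twins $U_i,U_i'$ built from $X_i$ and $Y_i$ ($i=1,2$). Let $X_3$ be a subsurface of genus $k-1$ with connected boundary that is disjoint from both pieces.

Let $E$ be free abelian on $u_1,v_1,\ldots,u_5,v_5$, and put $x_i=u_i\wedge v_i$. We compute in the commutative ring $\bigwedge^{\mathrm{even}}E$. Define $\phi:H_1(\Sigma_g;\Z)\to E$ as follows. On $H_1(Y_i)$, it sends $a_1,a_2,b_1,b_2$ to $u_i,v_i,0,0$. On the $H_1(X_i)$, choose it so that the elements $\eta_i=\phi(\omega_{X_i})$ are as in the following table, which also defines a polynomial $\theta$.
\[
\begin{array}{c|c|c|c}
k&(\eta_1,\eta_2,\eta_3)&\theta(\alpha,\beta)&\text{coefficients}\\\hline
1&(0,0,0)&\alpha\beta&\Z/2\\
2&(x_3,-x_3,0)&\alpha\beta(\alpha-\beta)&\Z/3\\
\geq3&(x_3-x_4,\ x_4-x_5,\ x_5-x_3)&\alpha\beta(\alpha-\beta)(\alpha+\beta)^2&\Z
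\end{array}
\]
(The second row is modelled on Bouc's $3$-torsion in the matching complex on seven points \cite{Bouc}.) In each row $\phi$ kills the symplectic element of $\Sigma_g$, and $\theta$ is antisymmetric over the given coefficients. Assign to an oriented edge $(U,V)$ the value $\theta(\phi(\omega_U),\phi(\omega_V))$.

Let $\alpha,\beta,\gamma$ be the values of $\phi(\omega_U)$ at the vertices of a triangle. The complement of the three pieces has genus $1$, so $s=\alpha+\beta+\gamma$ is decomposable and $s^2=0$. Put $\Delta=(\alpha-\beta)(\alpha-\gamma)(\beta-\gamma)$. We check that $\theta(\alpha,\beta)+\theta(\beta,\gamma)+\theta(\gamma,\alpha)$ vanishes.
\begin{itemize}
\item For $k=1$ we have $\alpha^2=\beta^2=\gamma^2=0$. Twice the sum is then $s^2=0$, so the sum is zero already over $\Z$.
\item For $k=2$ the sum is $\Delta$, which is $(\alpha-\beta)s^2-(\alpha-\beta)^3$ modulo $3$. The cube vanishes modulo $3$, because $\alpha-\beta$ is a sum of elements of square zero.
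\item For $k\geq3$ the sum is $\Delta s^2=0$. Indeed, it is alternating of degree $5$, so it is $\Delta$ times a symmetric quadratic, which is determined by setting $\gamma=0$.
\end{itemize}
We thus have a cocycle. The values of $\phi(\omega_U)$ at $U_i$ and $U_i'$ are $\eta_i$ and $\eta_i+x_i$, and $x_i^2=0$. So on the loop $U_1-U_2-U_1'-U_2'-U_1$ the cocycle takes the value
\[
x_1x_2\cdot\frac{\partial^2\theta}{\partial\alpha\,\partial\beta}(\eta_1,\eta_2).
\]
In the three rows this is $x_1x_2$, $4x_1x_2x_3$ and $24x_1x_2x_3x_4x_5$. Each is nonzero over the given coefficients, so $H_1(\C_A)\neq0$.
\end{proof}

\begin{remark}\label{remark:nonsep}
Let $K$ be an invariant full subcomplex of $\C(\Sigma_g)$ containing the nonseparating curves. Every loop in $K$ can be homotoped into $N(\Sigma_g)$, as follows. Insert a nonseparating curve between consecutive separating ones. Then bypass each separating curve, using that the nonseparating part of its link is a join of two nonempty complexes. Finally, between two curves forming a bounding pair, insert a curve that does not separate one of the two sides. Hence $K$ is simply connected for $g\geq3$.

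For $g=2$ there are two such $K$. The complex $\C(\Sigma_2)$ is simply connected \cite{HarVcd}. The complex of nonseparating curves is not. Taking spans in homology maps it to the Tits building of $\mathrm{Sp}_4(\mathbb{Q})$, which is a graph, and the square formed by a geometric symplectic basis goes to an apartment.
\end{remark}

\section{Homotopy type}

\begin{proof}[Proof of Theorem \ref{theorem:type}]
Write $\C=\Ck(\Sigma_g)$. The hypotheses give $d_2\geq\cdots\geq d_T\geq2$. Let $F_t\subset\C$ be the subcomplex of simplices whose dual tree has at most $t$ leaves, so that $F_2\subset\cdots\subset F_T=\C$.

In a dual tree, leaves have genus at least $k$ and bivalent vertices have positive genus. A dual tree with exactly $t$ leaves therefore has at most $g-tk$ bivalent vertices, and it has at most $t-2$ vertices of higher valence. The corresponding simplex has dimension at most $g-tk+2t-4=d_t$. Thus $\dim F_2\leq d_2$, and $F_t$ is obtained from $F_{t-1}$ by attaching cells of dimension at most $d_t$.

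\begin{claim}\label{claim:map}
For $2\leq t\leq T$ there is a $d_t$-connected map $F_t\to B_t$. For $t\geq3$, its restriction to $F_{t-1}$ is null-homotopic.
\end{claim}
\begin{proof}[Proof of claim]
Decorate $\Sigma_g$ with the labels $1,\ldots,t$ and no marked points. Let $Z_t$ be the full subcomplex on the walls each of whose sides has a label and has genus at least $k$. By Proposition \ref{proposition:heavy}, it is $(d_t-1)$-connected. By \eqref{equation:tree},
\[
Z_t=\{(\xi,x_1,\ldots,x_t)\;:\;\xi\in\C,\ x_i\in\Gamma_\xi,\text{ and every leaf of $\Gamma_\xi$ is some }x_i\}.
\]
The group $\Sym_t$ acts simplicially on $Z_t$, and there is a map $Z_t/\Sym_t\to F_t$. If $\Gamma_\xi$ has $\ell$ leaves, then the fiber over $\xi$ is the $(t-\ell)$-th symmetric power of $\Gamma_\xi$, a contractible polyhedron. The preimage of a finite subcomplex is a compact polyhedron. Hence the map is a homotopy equivalence, by Smale's Vietoris theorem \cite{Smale}.

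Let $H\leq\Sym_t$ have $s$ orbits on the labels. If $s=1$, then $Z_t^H$ and $E_t^H$ are both empty. If $s\geq2$, then $E_t^H$ is contractible, while $Z_t^H\cong Z_s$ is $(d_t-1)$-connected because $d_s\geq d_t$. We can therefore make all the nonempty fixed sets contractible by attaching to $Z_t$ equivariant cells of dimension greater than $d_t$ with intransitive stabilizers. The result is a classifying space for the family of intransitive subgroups, so it is equivariantly homotopy equivalent to $E_t$. On quotients we get a $d_t$-connected map $F_t\simeq Z_t/\Sym_t\to B_t$.

Let $Z_t'\subset Z_t$ be the subcomplex where $x_1,\ldots,x_{t-1}$ already cover the leaves. As above, $Z_t'/\Sym_{t-1}\to F_{t-1}$ has contractible fibers and is a homotopy equivalence. So up to homotopy $F_{t-1}\to B_t$ factors through $E_t/\Sym_{t-1}$. This space is contractible, since every subgroup of $\Sym_{t-1}$ has contractible fixed set in $E_t$.
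\end{proof}

\begin{claim}\label{claim:absorb}
For $2\leq t\leq T$ we have $\C\simeq\C\vee\Sph_{d_t}$.
\end{claim}
\begin{proof}[Proof of claim]
For $f\geq t$, let $\bS_f$ be the sphere with $t$ active points, $f$ passive points and no labels. We first construct an integral $(t+f-4)$-cycle $z$ in $Z(\bS_f)$ having coefficient $\pm1$ on a simplex $\sigma$ that cuts off $t$ disjoint discs, each containing one active and one passive point.

For $f=t$, place the points on a circle, alternately active and passive. The round curves with at least two points on each side span the sphere dual to the boundary of the associahedron, and we let $z$ be its fundamental cycle.

To add a passive point $p$, choose two distinct discs $D,D'$ whose marked points are $p$ and an active point $q$. As in the proof of Proposition \ref{proposition:Z}, their links contain copies $z_D,z_{D'}$ of $z$. By Lemma \ref{lemma:forget}, we have $z_D-z_{D'}=\partial b$ for a chain $b$ in $Z^p$. The new cycle is $D*z_D-D'*z_{D'}-b$, and the new simplex is $D*\sigma$.

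Now take $f=g-t(k-1)$, so that $f\geq t$ and $t+f-4=d_t$. Replace each active point by a subsurface of genus $k-1$ and each passive point by one of genus $1$. This embeds $Z(\bS_f)$ as a subcomplex $L\subset\C$, since an admissible side contains an active point and at least one other point. The simplex $\sigma$ has dimension $d_t$ and $t$ leaves, so it is maximal in $\C$ by the dimension bound above. By Proposition \ref{proposition:Z}, the complex $L$ is $(d_t-1)$-connected. Hence $z$ is represented by a sphere, and $L$ lifts homeomorphically to the universal cover $\widetilde\C$.

A pseudo-Anosov class has no periodic curves, so suitable powers of one give translates $z_1,z_2,\ldots$ of $z$ with pairwise disjoint supports. Let $\sigma_i$ be the corresponding translates of $\sigma$. Taking coefficients on the lifts of the $\sigma_i$ defines a homomorphism from $H_{d_t}(\widetilde\C)$ to a free $\Z[\pi_1\C]$-module, and this homomorphism carries lifts of the $z_i$ to a basis. Let $\C'$ be obtained from $\C$ by attaching cells along spheres representing the $z_i$. Pinching a sphere off each $\sigma_i$ gives a map $\C\to\C'\vee\Sph_{d_t}$, which is then an isomorphism on $\pi_1$ and on the homology of universal covers. So it is a homotopy equivalence. The claim follows since $\Sph_{d_t}\vee\Sph_{d_t}\cong\Sph_{d_t}$.
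\end{proof}

Define
\[
G_t=F_t\vee\bigvee_{s=2}^{t}\Sph_{d_s},\qquad
V_t=\bigvee_{s=2}^{t-1}B_s[d_{s+1},d_s]\vee\bigvee_{s=2}^{t}\Sph_{d_s}.
\]
Note that $V_t$ is $(d_t-1)$-connected.

\begin{claim}\label{claim:assemble}
For $2\leq t\leq T$ we have $G_t\simeq B_t^{(d_t)}\vee V_t$.
\end{claim}
\begin{proof}[Proof of claim]
We use Lemma \ref{lemma:whitehead} from the appendix. For $t=2$, apply it with $K$ a point to the $d_2$-connected maps $F_2\to B_2$ and $B_2^{(d_2)}\to B_2$.

For $t\geq3$, let $K=G_{t-1}$, which is equivalent to $B_{t-1}^{(d_{t-1})}\vee V_{t-1}$ by induction. Let $X=K\cup_{F_{t-1}}F_t$. Let $K'$ be the mapping cone of $B_{t-1}^{(d_t-1)}\to K$, and let $Y=K'\vee B_t^{(d_t)}$. Both $X$ and $Y$ are obtained from $K$ by attaching cells of dimension at most $d_t$.

Claim \ref{claim:map} gives a $d_t$-connected map $X\to B_t$ that is null-homotopic on $K$. The complex $K'\simeq B_{t-1}[d_t,d_{t-1}]\vee V_{t-1}$ is $(d_t-1)$-connected, so collapsing it gives a $d_t$-connected map $Y\to B_t$ that is constant on $K$. The lemma now gives
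\[
G_t=X\vee\Sph_{d_t}\simeq Y\vee\Sph_{d_t}\simeq B_t^{(d_t)}\vee V_t.\qedhere
\]
\end{proof}

\noindent
By Claim \ref{claim:absorb} we have $\C\simeq G_T$, so the theorem is the case $t=T$ of Claim \ref{claim:assemble}.
\end{proof}

\begin{remark}\label{remark:looijenga}
For $k=1$, Proposition \ref{proposition:Z} says that $Z_t$ is $(g-3)$-connected for all $t\geq2$, and $F_t=\CSep(\Sigma_g)$ for $t\geq g$. The proof of Claim \ref{claim:map} then gives a $(g-2)$-connected map $\CSep(\Sigma_g)\to B_t$. Choosing $t\geq g$ not a prime power, we recover the theorem of \cite{Loo} that $\CSep(\Sigma_g)$ is $(g-3)$-connected.
\end{remark}

\appendix
\section{A relative form of a theorem of Whitehead}

When $K$ is a point, the following lemma goes back to J.~H.~C.~Whitehead. The proof is the usual one.

\begin{lemma}\label{lemma:whitehead}
Let $d\geq2$, and let $X$ and $Y$ be connected spaces obtained from a countable CW complex $K$ by attaching countably many cells of dimension at most $d$. Assume that there are $d$-connected maps $X\to B$ and $Y\to B$ whose restrictions to $K$ are homotopic. Then $X\vee\Sph_d\simeq Y\vee\Sph_d$.
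\end{lemma}
\begin{proof}
Since $Y\to B$ is $d$-connected, the map $X\to B$ lifts up to homotopy to a map $X\to Y$ that is the identity on $K$. This lift is bijective on $\pi_i$ for $i<d$. Sending spheres to generators of $\pi_d(Y)$, extend it to a $d$-connected map $\varphi:X_1=X\vee\Sph_d\to Y$. By the dimension bound on $(Y,K)$, the map $\varphi$ has a homotopy section $\psi$.

Let $\pi=\pi_1(Y)$. On universal covers, the homology of $\varphi$ is computed by the mapping cone of the map of cellular chain complexes relative to the preimages of $K$. This is a complex of countably generated free $\Z[\pi]$-modules that is zero above degree $d+1$ and exact below degree $d+1$. Its only homology module $P$ is therefore projective. Thus $H_*(\widetilde X_1)=\psi_*H_*(\widetilde Y)\oplus P$, with $P$ in degree $d$. By the relative Hurewicz theorem, $P$ consists of spherical classes.

Wedging a further $\Sph_d$ onto $X_1$ replaces $P$ by $P\oplus\Z[\pi]^{\oplus\infty}$, which is free by the Eilenberg swindle. The map $\psi$, together with spheres representing a basis, gives a map $Y\vee\Sph_d\to X_1\vee\Sph_d\cong X\vee\Sph_d$. It is an isomorphism on $\pi_1$ and on the homology of universal covers, hence a homotopy equivalence.
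\end{proof}

\end{document}
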